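\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\G}{{\Gamma}}
\newcommand{\g}{{\gamma}}
\newcommand{\ep}{{\varepsilon}}
\newcommand{\DD}{{\mathcal D}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}

\begin{document}
\title{Non-critical L-values and shifted convolutions via a Lambert series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Throughout,
$$f(z)=\sum_{n=1}^{\infty}a(n)q^n, \qquad q=e^{2\pi i z}, \quad a(1)=1,$$
is a cuspidal Hecke eigenform of weight $k$ for $\G=\mathrm{SL}_2(\ZZ)$, so that $k$ is even and at least $12$. We write $L_f(s)=\sum a(n)n^{-s}$, $L_f^*(s)=(2\pi)^{-s}\Gamma(s)L_f(s)$ and $\Q(f)=\Q(a(1),a(2),\dots)$. Manin \cite{M} showed that a quotient of values of $L_f^*$ at two critical integers of equal parity lies in $\Q(f)$. At the integers to the right of the critical strip, the values are periods up to powers of $\pi$ (see \cite{KZ}), but their quotients are much less well understood.

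Diamantis and O'Sullivan \cite{DOS} described a field containing these quotients by means of the Fourier coefficients of double Eisenstein series. Diamantis \cite{D} then replaced those coefficients by values of the shifted convolutions
$$D_l(\alpha,\beta;s)=\sum_{n>l}\frac{\sigma_\alpha(n)\sigma_\beta(n-l)}{n^s}, \qquad \sigma_\alpha(n)=\sum_{d\mid n}d^\alpha,$$
continued analytically in $s$. His proof passes from the continued double Eisenstein series to a real analytic kernel of Brown \cite{B}. It pairs that kernel with non-holomorphic Poincar\'e series, inserts the Fourier expansion of a real analytic Eisenstein series and, following K{\i}ral, continues $D_l$ through Estermann and Hurwitz zeta functions.

Exact identities between divisor convolutions and L-values have been found since. Fedosova, Klinger-Logan and Radchenko \cite{FKR} treat critical values by holomorphic projection and integrals of Whittaker functions. Fedosova and Klinger-Logan \cite{FK} reach non-critical values with the Petersson formula and the Estermann function. Their divergent sums are regularised by hypergeometric weights rather than by $n^{-s}$.

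This note gives a short proof of Diamantis's theorem that uses none of these tools. It rests on the transformation law of the Lambert series $\sum\sigma_{-\beta}(n)q^n$, $\beta$ odd, which takes one residue computation. The law attaches a Laurent polynomial to each rational number, and we use it twice. Near the rational numbers it is an asymptotic expansion, which gives the continuation of $D_l$ together with its special values. Summed over the rational numbers, it gives the Fourier expansion of a holomorphic Poincar\'e series that is a kernel for the required L-value. The same sums occur in both computations, and comparing them proves the following.

\begin{thm}[\cite{D}, Theorem 1.1]\label{main}
For an integer $r\ge1$, let $\DD_r$ be the extension of $\Q(\pi,i)$ generated by the numbers
\begin{align*}
&D_l(k+r-2,-r-2;n), \quad l\ge1,\ \ k-2\le n\le k-2+r, &&\text{for odd $r$,}\\
&D_l(k+r-1,-r-1;n), \quad l\ge1,\ \ k-1\le n\le k-1+r, &&\text{for even $r$,}
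\end{align*}
where $l$ and $n$ are integers. Then
$$\frac{L_f^*(k+r)}{L_f^*(k+1)}\in\DD_r\DD_1\Q(f) \ \ \text{for odd $r$,}\qquad
\frac{L_f^*(k+r)}{L_f^*(k+2)}\in\DD_r\DD_2\Q(f) \ \ \text{for even $r$.}$$
\end{thm}

The proof also shows that $\DD_r$ contains $\zeta(r+2)$ for odd $r$ and $\zeta(r+1)$ for even $r$. These numbers occur in \cite{D} too, in the constant term of the real analytic Eisenstein series. The arXiv version of that paper counts the contribution of this term as an element of $\Q(\pi,i)$. Here the zeta value is dealt with by Proposition \ref{field}.

Several of the ingredients are known. Comparing L-values through the Fourier coefficients of a kernel is the method of Rankin and Zagier \cite{Z}, and the cuspidal part of our kernel is a multiple of the double Eisenstein series used in \cite{D}. Poincar\'e series built from a general $q$-series are studied by Williams \cite{W}, and the corresponding divisor-weighted sums of Kloosterman sums are the starting point of \cite{FK}. The transformation law is due to Apostol \cite{A}, and we derive it by the residue method of Siegel \cite{Si} and Rademacher \cite{R}. Eisenstein series twisted by periods are related to Eichler integrals in \cite{AMR} and to shifted convolutions in \cite{BD}. Ramanujan's expansion \eqref{ram} is also used in \cite{D}, where it is applied to the other divisor function in $D_l$. None of these works is needed below: beyond the textbook facts recalled in the text, everything is proved.

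\section{The field of a Petersson product}

Let $M_k$ be the space of holomorphic modular forms of weight $k$ for $\G$. For $g\in M_k$ and $z=x+iy$ put
$$\langle g,f\rangle=\int_{\G\backslash\mathfrak H}g(z)\overline{f(z)}\,y^{k-2}\,dx\,dy.$$
We use the following standard facts (see, e.g., \cite{CS}).

The space $M_k$ has a basis $g_j=q^j+O(q^{\dim M_k})$, $0\le j<\dim M_k$, with rational Fourier coefficients. In this basis the Hecke operators $T_n$ have rational matrices. A second basis consists of the Eisenstein series and the normalised cuspidal eigenforms. Its members are mutually orthogonal and have distinct systems of eigenvalues. The $n$-th Fourier coefficient of an element of $M_k$ is $O(n^{k-1})$.

The $a(n)$ are real, $T_nf=a(n)f$, and
\begin{equation}\label{hecke}
a(m)a(n)=\sum_{d\mid(m,n)}d^{k-1}a(mn/d^2).
\end{equation}
Moreover $f(z)\ll y^{-k/2}$ and $a(n)\ll n^{k/2}$. For $\Re s>k/2+1$, and in particular for real $s\ge k-2$, the series $L_f(s)$ therefore converges absolutely, and it is non-zero by its Euler product.

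The next proposition is a variant of Lemma 4 of \cite{S}. It allows the Fourier coefficients to involve one number that is not known beforehand to lie in the field.

\begin{prop}\label{field}
Let $K$ be a subfield of $\C$ and let $g\in M_k$. Suppose that $g=A+\eta B$, where $\eta\in\C$, $A,B\in K[[q]]$, and $B$ is not the $q$-expansion of an element of $M_k$. Then
$$\eta\in K \qquad\text{and}\qquad \frac{\langle g,f\rangle}{\langle f,f\rangle}\in K\Q(f).$$
\end{prop}

\begin{proof}
Write $g=\sum u_jg_j$ and choose a $K$-linear map $\lambda:\C\to K$ with $\lambda(1)=1$. Applying $\lambda$ to every Fourier coefficient gives
$$A+\lambda(\eta)B=\sum\lambda(u_j)g_j\in M_k.$$
Subtracting this from $g$ shows that $(\eta-\lambda(\eta))B\in M_k$. Hence $\eta=\lambda(\eta)\in K$, and then $u_j=\lambda(u_j)\in K$.

The linear form $\ell=\langle\cdot,f\rangle/\langle f,f\rangle$ on $M_k$ satisfies $\ell(f)=1$ and $\ell\circ T_n=a(n)\ell$ for all $n$. These conditions determine it, since they force it to vanish on the other eigenforms. They are linear equations over $\Q(f)$ for the numbers $\ell(g_j)$, so $\ell(g_j)\in\Q(f)$. Thus $\ell(g)\in K\Q(f)$.
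\end{proof}

\section{A holomorphic kernel}

Fix $r\ge1$. Let $\ep=0$ if $r$ is even and $\ep=1$ if $r$ is odd, and set
$$\alpha=k+r-1-\ep,\qquad \beta=r+1+\ep.$$
Then $\alpha$ and $\beta$ are odd, $\beta\ge3$ and $\alpha-\beta\ge8$. For either parity of $r$,
$$\DD_r=\Q\bigl(\pi,\,i,\,D_l(\alpha,-\beta;\alpha-m):\ l\ge1,\ 0\le m\le r\bigr).$$
Implied constants may depend on $k$ and $r$. Put
$$\phi(z)=\sum_{n\ge1}\sigma_{-\beta}(n)q^n,\qquad \psi(z)=\zeta(\beta)+\phi(z).$$
Since $\sigma_{-\beta}(n)\le\zeta(\beta)$, for all $y>0$ we have
\begin{equation}\label{growth}
\phi(z)\ll y^{-1},\qquad \phi'(z)\ll y^{-2}.
\end{equation}
With $\psi^{(0)}=\psi$ and $\psi^{(1)}=\psi'$, our kernel is
$$G(z)=\sum_{\g\in\G_\infty\backslash\G}(cz+d)^{-k}\,\psi^{(\ep)}(\g z),$$
where $(c,d)$ is the bottom row of $\g$ and $\G_\infty$ is the subgroup defined by $c=0$.

\begin{prop}\label{kernel}
The function $G$ belongs to $M_k$, and
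$$\langle G,f\rangle=\frac{(2\pi i)^\ep(k-2)!}{(4\pi)^{k-1}\zeta(\alpha+1)}\,L_f(k-1-\ep)\,L_f(k+r).$$
\end{prop}

\begin{proof}
By \eqref{growth}, the general term is $O(|cz+d|^{-k}+y^{-2}|cz+d|^{4-k})$. As $k-4>2$, the series converges absolutely and locally uniformly, and it is bounded for $y\ge1$. So $G\in M_k$. Unfolding gives
$$\langle G,f\rangle=\int_0^\infty\!\!\int_0^1\psi^{(\ep)}(z)\overline{f(z)}\,y^{k-2}\,dx\,dy
=\frac{(2\pi i)^\ep(k-2)!}{(4\pi)^{k-1}}\sum_{n\ge1}\frac{a(n)\sigma_{-\beta}(n)}{n^{k-1-\ep}}.$$
This is justified because the integrand is $O(y^{k/2-4})$ as $y\to0$ and decays exponentially as $y\to\infty$, and the last series converges absolutely. By \eqref{hecke}, for $s>k/2+1$,
$$L_f(s)L_f(s+\beta)=\zeta(2s+\beta+1-k)\sum_{n\ge1}\frac{a(n)\sigma_{-\beta}(n)}{n^s}.$$
Take $s=k-1-\ep$.
\end{proof}

We index the non-trivial cosets in $\G_\infty\backslash\G$ by the rational numbers $\xi=-d/c$, with $c>0$ and $(c,d)=1$. From now on $c$ always denotes the denominator of $\xi$. Let $\g\in\G$ have bottom row $(c,d)$ and top left entry $\bar d$, so that $d\bar d\equiv1 \pmod c$, and put $w=z-\xi$. Then
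$$cz+d=cw,\qquad \g z=\frac{\bar d}{c}-\frac1{c^2w}.$$

\begin{prop}\label{law}
For each $\xi\in\Q$ there is a Laurent polynomial $Q_\xi(w)=\sum_{\nu=-1}^{\beta}b_\nu(\xi)w^\nu$, depending only on $\xi$ modulo $1$, such that
\begin{align}
(cw)^{\beta-1}\phi(\g z)&=\phi(z)-Q_\xi(w),\label{lawphi}\\
(cw)^{\beta-1}\psi(\g z)&=\psi(z)+Q_{-\xi}(-w).\label{lawpsi}
\end{align}
Its extreme coefficients are
\begin{equation}\label{extreme}
b_{-1}(\xi)=\frac{i\zeta(\beta+1)}{2\pi c^{\beta+1}},\qquad b_\beta(\xi)=\frac{i\zeta(\beta+1)}{2\pi}.
\end{equation}
Uniformly in $\xi\in\Q$ and $y>0$,
\begin{equation}\label{asymp}
\phi(\xi+iy)=Q_\xi(iy)+O(c^{\beta+1}y^\beta),\qquad b_\nu(\xi)\ll c^{\beta+1}.
\end{equation}
\end{prop}

\begin{proof}
Since $\cot\pi z=-i(1+2q+2q^2+\cdots)$ and $\beta$ is odd,
\begin{equation}\label{cot}
\sum_{u\in\ZZ\setminus\{0\}}u^{-\beta}\cot\pi uz=-2i\bigl(\zeta(\beta)+2\phi(z)\bigr).
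\end{equation}
Fix $z$ and $\xi$ and consider
$$F(t)=\frac{\pi}{c\,t^{\beta}}\sum_{h \bmod c}\cot\frac{\pi(t+h)}{c}\,\cot\pi(tw-h\xi).$$
Its non-zero poles are simple and lie at $t=u$ and $t=u/(cw)$, for $u\in\ZZ\setminus\{0\}$. They come from the terms $h\equiv-u$ and $h\equiv-u\bar d$ respectively, and their residues are
$$u^{-\beta}\cot\pi uz\qquad\text{and}\qquad-(cw)^{\beta-1}u^{-\beta}\cot(\pi u\,\g z).$$
The boundaries of the parallelograms with vertices $(N+\frac12)(\pm1\pm\frac1{cw})$, $N=1,2,\dots$, stay a fixed distance away from the poles. The cotangents are therefore bounded on them, and the integral of $F$ tends to $0$ as $N\to\infty$. So the residues of $F$ sum to zero. By \eqref{cot}, this is \eqref{lawphi} with
$$Q_\xi(w)=\frac1{4i}\operatorname*{Res}_{t=0}F(t)+\frac{\zeta(\beta)}2\bigl((cw)^{\beta-1}-1\bigr).$$
The function $F$ is unchanged when $\xi$ is shifted by an integer with $w$ fixed, and it changes sign when $(\xi,w)$ is replaced by $(-\xi,-w)$. Hence $Q_{\xi+1}=Q_\xi$ and
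$$Q_\xi(w)+Q_{-\xi}(-w)=\zeta(\beta)\bigl((cw)^{\beta-1}-1\bigr).$$
This relation turns \eqref{lawphi} into \eqref{lawpsi}.

For $h\not\equiv0$ both cotangents are regular at $t=0$, so these terms contribute to the residue a polynomial in $w$ of degree at most $\beta-1$. For $h\equiv0$ use $\pi\cot\pi t=-2\sum_{n\ge0}\zeta(2n)t^{2n-1}$. The contribution is
$$\frac4\pi\sum_{n=0}^{(\beta+1)/2}\zeta(2n)\,\zeta(\beta+1-2n)\,c^{2n-\beta-1}w^{2n-1}.$$
As $\zeta(0)=-\frac12$, this gives the stated form of $Q_\xi$ and \eqref{extreme}.

Finally, if $w=iy$ then $\Im\g z=1/(c^2y)$, and by \eqref{growth} the left side of \eqref{lawphi} is $O(c^{\beta+1}y^\beta)$. This is the first estimate in \eqref{asymp}. With \eqref{growth} it gives $Q_\xi(iy)\ll c^{\beta+1}$ for $y=1,2,\dots,\beta+2$, and the second estimate follows by interpolation at these points.
\end{proof}

\section{Fourier coefficients}

Write $e(z)=e^{2\pi iz}$. The special values of $D_l$ and the Fourier coefficients of $G$ will both be expressed through the sums
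$$S_\nu(l)=\sum_{\xi\in\Q/\ZZ}\frac{b_\nu(\xi)\,e(l\xi)}{c^{\alpha+1}},\qquad -1\le\nu\le\beta,\quad l\ge1.$$
At most $c$ classes have denominator $c$, and $\alpha-\beta\ge8$, so $\sum_{\xi\in\Q/\ZZ}c^{\beta-\alpha}<\infty$. By \eqref{asymp}, the $S_\nu(l)$ converge absolutely.

We need Ramanujan's expansion: for integers $n\ge1$ and $p\ge2$,
\begin{equation}\label{ram}
\sigma_{-p}(n)=\sum_{N\ge1}\frac1{N^{p+1}}\sum_{h\bmod N}e\Bigl(\frac{nh}N\Bigr)=\zeta(p+1)\sum_{\xi\in\Q/\ZZ}\frac{e(n\xi)}{c^{p+1}}.
\end{equation}
The first equality is orthogonality of characters, and the second comes from reducing $h/N$ to lowest terms.

\begin{prop}\label{values}
For each $l\ge1$, the function $D_l(\alpha,-\beta;\alpha+s)$ continues holomorphically to $\Re s>-\beta$, $s\ne1$. In particular the generators of $\DD_r$ are well defined. Moreover $S_\nu(l)\in\DD_r$ for $-1\le\nu\le r$ and for $\nu=\beta$.
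\end{prop}

\begin{proof}
Apply \eqref{ram} with $p=\alpha$, and then \eqref{asymp}. For all $y>0$ this gives
\begin{align*}
\sum_{n>l}\sigma_{-\alpha}(n)\sigma_{-\beta}(n-l)e^{-2\pi ny}
&=\zeta(\alpha+1)e^{-2\pi ly}\sum_{\xi\in\Q/\ZZ}\frac{e(l\xi)\,\phi(\xi+iy)}{c^{\alpha+1}}\\
&=\zeta(\alpha+1)e^{-2\pi ly}\Bigl(\sum_{\nu=-1}^\beta S_\nu(l)(iy)^\nu+O(y^\beta)\Bigr).
\end{align*}
For $\Re s>1$, multiply by $(2\pi)^sy^{s-1}/\Gamma(s)$ and integrate over $y>0$. Since $\sigma_{-\alpha}(n)=n^{-\alpha}\sigma_\alpha(n)$, we obtain
\begin{equation}\label{mellin}
D_l(\alpha,-\beta;\alpha+s)=\frac{\zeta(\alpha+1)}{l^{s}}\sum_{\nu=-1}^\beta\frac{\Gamma(s+\nu)}{\Gamma(s)}\Bigl(\frac{i}{2\pi l}\Bigr)^\nu S_\nu(l)+\frac{H(s)}{\Gamma(s)},
\end{equation}
where $H$ comes from the term $O(y^\beta e^{-2\pi ly})$ and is holomorphic for $\Re s>-\beta$. The quotient $\Gamma(s+\nu)/\Gamma(s)$ is $1/(s-1)$ for $\nu=-1$ and $\prod_{0\le j<\nu}(s+j)$ for $\nu\ge0$. This proves the continuation.

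By \eqref{extreme} and \eqref{ram},
$$S_{-1}(l)=\frac{i\zeta(\beta+1)\,\sigma_{-\alpha-\beta-1}(l)}{2\pi\,\zeta(\alpha+\beta+2)},\qquad
S_\beta(l)=\frac{i\zeta(\beta+1)\,\sigma_{-\alpha}(l)}{2\pi\,\zeta(\alpha+1)}.$$
All three zeta values are at positive even integers, so both numbers lie in $\Q(\pi,i)$.

Now put $s=-m$ in \eqref{mellin}, where $0\le m\le r<\beta$. The last term vanishes, as do the terms with $\nu>m$. Hence $D_l(\alpha,-\beta;\alpha-m)$ is a $\Q(\pi,i)$-linear combination of $S_{-1}(l),\dots,S_m(l)$ in which $S_m(l)$ has a non-zero coefficient. Induction on $m$ gives $S_m(l)\in\DD_r$.
\end{proof}

We turn to $G$. Let
$$E(z)=1+\sum_{\xi\in\Q}(cw)^{-\alpha-1}=1+\kappa\sum_{n\ge1}\sigma_\alpha(n)q^n$$
be the Eisenstein series of weight $\alpha+1$, where $\kappa$ is a non-zero rational number. We also recall the Lipschitz formula
\begin{equation}\label{lip}
\sum_{n\in\ZZ}(z+n)^{-p}=\frac{(-2\pi i)^p}{(p-1)!}\sum_{l\ge1}l^{p-1}e(lz),\qquad p\ge2,\quad \Im z>0.
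\end{equation}

\begin{prop}\label{coeff}
We have $G=A+\zeta(\beta)B$, where $A\in\DD_r[[q]]$ and $B$ is a non-zero rational multiple of $E^{(\ep)}$.
\end{prop}

\begin{proof}
Divide \eqref{lawpsi} by $(cw)^{\beta-1}$ and, if $\ep=1$, differentiate, using $\frac{d}{dz}\g z=(cw)^{-2}$. Then multiply by $(cw)^{2\ep-k}$. Since $k+\beta-1-2\ep=\alpha+1=k+r-\ep$, the result is
\begin{multline*}
(cw)^{-k}\psi^{(\ep)}(\g z)=(cw)^{-\alpha-1}\Bigl(\psi^{(\ep)}(z)+\ep\,\frac{1-\beta}{w}\,\psi(z)\Bigr)\\
+\sum_{\nu=-1}^\beta\mu_\nu\,\frac{b_\nu(-\xi)}{c^{\alpha+1}}\,(z-\xi)^{\nu-k-r},
\end{multline*}
where $\mu_\nu=(-1)^\nu$ if $\ep=0$, and $\mu_\nu=(-1)^\nu(\nu+1-\beta)$ if $\ep=1$.

Sum over $\xi\in\Q$ and add the term $\psi^{(\ep)}(z)$ of the trivial coset. Each piece converges absolutely, by \eqref{asymp} and because $k+r-\nu\ge k-2$. In the last sum replace $\xi$ by $-\xi$ and apply \eqref{lip} to each class modulo $1$. We find
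\begin{multline*}
G=E\,\psi^{(\ep)}+\ep\,\frac{\beta-1}{\alpha+1}\,E'\psi\\
+\sum_{\nu=-1}^\beta\mu_\nu\,\frac{(-2\pi i)^{k+r-\nu}}{(k+r-\nu-1)!}\sum_{l\ge1}l^{k+r-\nu-1}S_\nu(l)\,q^l.
\end{multline*}
If $\ep=0$, then $\beta=r+1$ and Proposition \ref{values} covers every $\nu$. If $\ep=1$, it covers every $\nu$ except $\beta-1$, and in that case $\mu_{\beta-1}=0$. So the second line lies in $\DD_r[[q]]$.

In the first line substitute $\psi=\zeta(\beta)+\phi$. The series $E,E',\phi,\phi'$ have coefficients in $\Q(\pi,i)$. The factor multiplying $\zeta(\beta)$ is $E$ if $\ep=0$, and $\frac{\beta-1}{\alpha+1}E'$ if $\ep=1$.
\end{proof}

\medskip

{\it Proof of Theorem \ref{main}:}
The series $B$ of Proposition \ref{coeff} lies in $\DD_r[[q]]$. Its $n$-th coefficient has absolute value $\gg n^{\alpha+\ep}=n^{k+r-1}$, so $B\notin M_k$. Proposition \ref{field}, with $K=\DD_r$ and $g=G$, now shows that $\zeta(\beta)\in\DD_r$ and that $\langle G,f\rangle/\langle f,f\rangle\in\DD_r\Q(f)$.

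The constant in Proposition \ref{kernel} is a non-zero element of $\Q(\pi,i)$, because $\alpha+1$ is even. The same is true of $L_f^*(k+r)/L_f(k+r)$. Therefore
\begin{equation}\label{final}
\frac{L_f(k-1-\ep)}{\langle f,f\rangle}\,L_f^*(k+r)\in\DD_r\Q(f).
\end{equation}
This number is non-zero, and its first factor depends only on the parity of $r$. Dividing \eqref{final} by its case $r=1$ when $r$ is odd, and by its case $r=2$ when $r$ is even, gives the theorem.
\qed

\end{document}
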